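\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ph}{\mathsf{H}}
\newcommand{\pv}{\mathsf{V}}
\newcommand{\px}{\mathsf{X}}

\title{Orientable embeddings of eulerian graphs with euler circuit faces: structure and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds proved in 1965 that every eulerian graph has a bi-eulerian embedding, one whose two faces are both euler circuits. We show that deciding whether the surface can be chosen orientable is NP-complete, even for simple $4$-connected $4$-regular planar graphs. This answers, for graphs, a question of Ellingham and Ellis-Monaghan. We also characterize the graphs for which it can: they are those that immerse, on their vertices of degree $0$ mod $4$, a $4$-regular graph whose components have such embeddings. Consequently the problem is fixed-parameter tractable in the number of these vertices. It is polynomial for $n$-vertex simple graphs of minimum degree $cn$, for every $c>0$, but NP-complete for minimum degree $n^{1-\varepsilon}$. Finally, we consider the maximum orientable genus of an embedding in which the circuits of a given decomposition are faces. This can be computed in polynomial time if the circuits have length at most four, and is NP-hard once length five is allowed.
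\end{abstract}

\section{Introduction}

Which graphs can be drawn on an orientable surface with just two faces, each of which runs once through every edge? Such an embedding is called \emph{bi-eulerian}. And if the edges have been partitioned into circuits, can those circuits be made faces of an orientable embedding that has only one further face?

The first question goes back to Edmonds \cite{Edm}, who constructed a bi-eulerian embedding of every eulerian graph and observed that his method gave no control over orientability. Ellingham and Ellis-Monaghan took up both questions in \cite{EEMbi,EEMdense}, motivated by the routing of strands in DNA self-assembly. They found positive answers under hypotheses on degrees or density. In the conclusion of \cite{EEMbi} they asked whether problems about orientable bi-eulerian embeddings are polynomial or NP-hard, and whether the classical theory of maximum genus has a counterpart here.

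There was reason to expect an efficient solution. Ordinary maximum genus has exact formulas \cite{Neb,Xuo} and a polynomial algorithm \cite{FGM}. Bi-eulerian embeddings of $4$-regular \emph{digraphs} can be recognized in polynomial time \cite{GIM}. There are also exact formulas for maximum genus with specified faces, provided that each face comes with a direction \cite{ABS,Bon}.

We show that for undirected graphs both questions are NP-complete, so neither has a good characterization unless $\mathrm{NP}=\mathrm{coNP}$. We also locate the difficulty. Theorem \ref{char} reduces the first question, for all eulerian graphs, to $4$-regular graphs and edge-disjoint paths. It yields a polynomial algorithm at every positive density, whereas the hardness result, Theorem \ref{hard}, holds at minimum degree $n^{1-\varepsilon}$. For the second question, Theorem \ref{relative} gives the exact circuit length at which the problem becomes hard.

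Section \ref{term} sets up notation, and Section \ref{previous} reviews earlier work and the results we quote. Our theorems are stated in Section \ref{results}. Section \ref{lemmas} develops the lemmas, Section \ref{proofs} assembles the proofs, and Section \ref{conclusion} has some final remarks.

\section{Terminology}\label{term}

\subsection{Graphs and routings}

Graphs may have loops and parallel edges unless they are called simple, and $G_{\mathrm s}$ is the simple graph underlying $G$. A \emph{circuit} is a closed trail. An \emph{eulerian} graph is connected, has at least one edge, and has all degrees even. We write $U(G)$ for the set of vertices whose degree is divisible by $4$. Permutations are composed from right to left, and $c(\alpha)$ is the number of cycles of $\alpha$.

Give an eulerian graph $G$ an \emph{eulerian orientation}, one with indegree equal to outdegree everywhere. Let $I(v)$ be the set of arcs with head $v$. A \emph{routing} is a permutation $\alpha$ of the arcs such that the tail of $\alpha(a)$ is the head of $a$ for every arc $a$. Its cycles form a decomposition into directed circuits. If $\sigma$ permutes $I(v)$ and fixes all other arcs, then $\alpha\sigma$ is a routing that agrees with $\alpha$ away from $v$.

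A \emph{pair} on $G$ consists of an eulerian orientation and two routings $\alpha,\beta$ for it. The permutation $\gamma=\alpha^{-1}\beta$ preserves each $I(v)$, and we denote its restriction by $\gamma_v$. For $U\subseteq V(G)$, the pair is \emph{$U$-balanced} if $\gamma_v$ is odd precisely when $v\in U$. It is \emph{balanced} if it is $U(G)$-balanced, and it is an \emph{euler pair} if $c(\alpha)=c(\beta)=1$. A vertex of degree $4$ can be routed in just two ways, so there balance says that $\alpha$ and $\beta$ differ.

\subsection{Embeddings}

All embeddings are cellular. We describe orientable embeddings by rotation systems and trace faces in the usual way; see \cite{MT}. If a rotation system is disconnected, we count the faces of all its components.

Suppose the faces of an orientable embedding are properly $2$-colored. Direct every edge so that the first color lies on its right. The faces of the two colors are then the cycles of two routings. Conversely, a pair defines the rotation $a,\beta(a),\gamma(a),\beta\gamma(a),\dots$ at $v$, provided this sequence reaches every half-edge at $v$. This gives the following standard description (compare \cite{BCMM,EEMbi}).

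\begin{observation}\label{pairs}
The $2$-face-colorable orientable embeddings of $G$ are given by the pairs for which every $\gamma_v$ is a single cycle, and the number of faces is $c(\alpha)+c(\beta)$. All these pairs are balanced.
\end{observation}

Let $\varphi(G)$ be the least number of faces in a $2$-face-colorable orientable embedding of $G$. Thus $G$ has an orientable bi-eulerian embedding if and only if $\varphi(G)=2$.

\subsection{Relative embeddings}

Let $\cC$ be a circuit decomposition of an eulerian graph $G$. An embedding is \emph{relative to $\cC$} if each member of $\cC$ bounds a face; its other faces are \emph{new}. No directions are prescribed for the circuits. If there is only one new face, then it is an euler circuit.

The \emph{incidence graph} $B$ has vertex set $V(G)\cup\cC$, with one edge for each visit of a circuit to a vertex. Each circuit puts its incident edges of $B$ in a cyclic order, defined up to reversal. A rotation system of $B$ is \emph{permitted} if it uses one of these two orders at every member of $\cC$. There is no restriction at vertices of $G$, or at circuits of length at most three.

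\begin{observation}\label{incidence}
Orientable embeddings of $G$ relative to $\cC$ correspond to permitted rotation systems of $B$. The surface is the same, and new faces correspond to faces of $B$.
\end{observation}

To see this, put a vertex inside each specified face, join it to the corners of that face, and erase the edges of $G$. For the converse, draw each edge of $G$ alongside the two consecutive edges of $B$ that represent its ends, and erase $\cC$ and the edges of $B$.

\section{Previous results}\label{previous}

By Euler's formula, $\varphi(G)=2$ forces $|U(G)|$ to be even. The strongest general sufficient conditions in \cite{EEMbi,EEMdense} are the following. In both of them one euler circuit may even be prescribed.

\begin{theorem}[Ellingham and Ellis-Monaghan \cite{EEMbi,EEMdense}]\label{known}
An $n$-vertex eulerian graph $G$ has an orientable bi-eulerian embedding if $U(G)=\emptyset$, or if $|U(G)|$ is even and $\delta(G_{\mathrm s})\ge(4n+2)/5$.
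\end{theorem}

The paper \cite{EEMbi} also treats the case $|U(G)|=2$ and settles the nonorientable versions of both questions. It shows that the evident parity conditions are not sufficient, using chains of digons. Such chains are the starting point of our first reduction. The $4$-regular case was studied by Andersen, Bouchet and Jackson \cite{ABJ}. Geelen, Iwata and Murota \cite{GIM} gave a polynomial algorithm for that case when the orientation is part of the input.

Under the same density hypothesis, \cite{EEMdense} completes any circuit decomposition with at most two new faces. This extends results on tournaments \cite{BCMM} and Steiner triple systems \cite{GGS,GMS}. The formulas of Bonnington \cite{Bon} and of Archdeacon, Bonnington and \v{S}ir\'a\v{n} \cite{ABS} apply after a direction has been chosen for every circuit. For triangle decompositions every rotation system of $B$ is permitted, so the algorithm of Furst, Gross and McGeoch \cite{FGM} applies.

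We will quote four results. The first is usually attributed to Gleason.

\begin{theorem}[see Bertram \cite{Ber}]\label{gleason}
Every even permutation of $d\ge1$ points is a product of two $d$-cycles.
\end{theorem}

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{paths}
There is a function $f$ such that the existence of edge-disjoint paths joining $k$ given pairs of vertices in an $m$-edge graph can be decided in time $f(k)m^{O(1)}$.
\end{theorem}

\begin{theorem}[Lov\'asz \cite{Lov81}; Gabow and Stallmann \cite{GS}]\label{parity}
Given a list of pairs of vectors over a fixed finite field, one can find in polynomial time a largest set of these pairs whose vectors are together linearly independent.
\end{theorem}

An instance of \emph{set splitting} is a list of \emph{clauses}, each consisting of three distinct Boolean variables. A clause is satisfied if its variables are not all equal.

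\begin{theorem}[\cite{Sch,Gur,PY}]\label{nae}
Deciding satisfiability for set splitting is NP-complete. Moreover, there are constants $\Delta$ and $\eta>0$ such that, among instances with every variable in at most $\Delta$ clauses, it is NP-hard to distinguish satisfiable ones from those where every assignment fails at least an $\eta$ fraction of the clauses.
\end{theorem}

The gap is due to Guruswami \cite{Gur}, and the bound on occurrences comes from the usual expander replacement \cite{PY}. That replacement needs equality constraints. These are available, because the clauses $xya,xyb,xyc,abc$ with new variables $a,b,c$ express $x\ne y$.

\section{Statement of results}\label{results}

\subsection{Bi-eulerian embeddings}

Our main result is the following.

\begin{theorem}\label{hard}
Deciding whether an eulerian graph has an orientable bi-eulerian embedding is NP-complete. This holds for simple $4$-connected graphs with any one of the following additional restrictions:
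\begin{enumerate}[(a),nosep]
\item the graph is $4$-regular and planar;
\item the graph is $4k$-regular, for any fixed $k\ge1$;
\item the graph has $n$ vertices and minimum degree at least $n^{1-\varepsilon}$, for any fixed $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Part (b) and Theorem \ref{known} classify the problem for regular graphs of every even degree. It is also hard to come close to two faces.

\begin{theorem}\label{gap}
For some $\varepsilon>0$ it is NP-hard to distinguish $\varphi(G)=2$ from $\varphi(G)\ge\varepsilon n$, where $G$ is a simple $4$-connected $4$-regular graph on $n$ vertices.
\end{theorem}

Hence, unless $\mathrm P=\mathrm{NP}$, the maximum genus of a $2$-face-colorable orientable embedding has no polynomial-time approximation scheme. An embedding with an euler circuit face is $2$-face-colorable, so the same gap applies to minimizing the number of faces of an optimal edge-outer embedding in the sense of \cite{EEMdense}.

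We next show that $4$-regular graphs account for the whole problem.

\begin{definition}
Let $U\subseteq V(G)$. A \emph{$U$-frame} in $G$ consists of a loopless $4$-regular graph $H$ with vertex set $U$, each component of which has an orientable bi-eulerian embedding, together with edge-disjoint paths in $G$, one joining the ends of each edge of $H$. The paths may pass through $U$ and need not cover $G$. We allow $H$ to be empty.
\end{definition}

\begin{theorem}\label{char}
An eulerian graph $G$ has an orientable bi-eulerian embedding if and only if it has a $U(G)$-frame.
\end{theorem}

\begin{corollary}\label{algorithms}
Let $G$ be an eulerian graph with $n$ vertices and $m$ edges. Whether $G$ has an orientable bi-eulerian embedding can be decided
\begin{enumerate}[(a),nosep]
\item in time $f(|U(G)|)\,m^{O(1)}$, for some function $f$;
\item in polynomial time when $\delta(G_{\mathrm s})\ge cn$, for any fixed $c>0$.
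\end{enumerate}
\end{corollary}

\subsection{Specified faces}

\begin{theorem}\label{relative}
Let $G$ be an eulerian graph with a circuit decomposition $\cC$.
\begin{enumerate}[(a),nosep]
\item If every circuit in $\cC$ has length at most four, then the maximum genus of an orientable embedding of $G$ relative to $\cC$ can be computed in polynomial time.
\item Deciding whether $\cC$ can be completed to an orientable embedding by one euler circuit is NP-complete, even if $G$ is $4$-regular and $\cC$ consists of cycles of lengths three and five.
\end{enumerate}
\end{theorem}

\section{Supporting lemmas}\label{lemmas}

\subsection{Lemmas on routings}

The first lemma replaces the condition that $\gamma_v$ be a single cycle by a parity condition. Its proof uses the move behind the Three Face Lemma of \cite{EEMdense}.

\begin{lemma}[Balance Lemma]\label{balance}
The number $\varphi(G)$ is the minimum of $c(\alpha)+c(\beta)$ over all balanced pairs on $G$.
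\end{lemma}

\begin{proof}
In a balanced pair every $\gamma_v$ has an odd number of cycles. If some $\gamma_v$ has at least three, choose three arcs from different cycles, and let $\theta$ be a $3$-cycle on these arcs. Replacing $\beta$ by $\beta\theta$ merges three cycles of $\gamma_v$, whichever of the two $3$-cycles we use.

If the three arcs lie on one cycle of $\beta$, then one choice of $\theta$ leaves it a single cycle. Otherwise neither choice increases $c(\beta)$. Repeating this step makes every $\gamma_v$ a single cycle, and Observation \ref{pairs} applies.
\end{proof}

We can also move in the opposite direction, making the routings agree as much as parity allows.

\begin{lemma}[Normal Form Lemma]\label{normal}
If $G$ has a $U$-balanced euler pair, then it has one in which $\gamma_v$ is a transposition for $v\in U$ and the identity for $v\notin U$.
\end{lemma}

\begin{proof}
We treat one vertex $v$ at a time. Let $d=|I(v)|$. For $a\in I(v)$, let $\hat\alpha(a)$ be the first of $\alpha(a),\alpha^2(a),\dots$ that lies in $I(v)$, and define $\hat\beta$ likewise. Both are $d$-cycles. For a permutation $\sigma$ of $I(v)$, the routing $\alpha\sigma$ is a single cycle if and only if $\hat\alpha\sigma$ is.

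The permutation $g=\hat\beta\gamma_v^{-1}\hat\alpha^{-1}$ has the same sign as $\gamma_v$. Let $\theta$ be a transposition of $I(v)$ if $v\in U$, and the identity otherwise. Then $g\theta$ is even, so Theorem \ref{gleason} gives $d$-cycles $c_1,c_2$ with $g\theta=c_2c_1^{-1}$.

Put $\sigma=\hat\alpha^{-1}c_1$ and $\tau=\hat\beta^{-1}c_2$. Then $(\alpha\sigma,\beta\tau)$ is an euler pair. It is unchanged at the other vertices, and $\gamma_v$ has become
\[
\sigma^{-1}\gamma_v\tau=c_1^{-1}g^{-1}c_2=c_1^{-1}\theta c_1.\qedhere
\]
\end{proof}

\begin{lemma}[Frame Lemma]\label{frame}
Let $G$ be eulerian and $U\subseteq V(G)$. Then $G$ has a $U$-balanced euler pair if and only if it has a $U$-frame.
\end{lemma}

\begin{proof}
Take a $U$-balanced euler pair in the form given by Lemma \ref{normal}. We may assume $U\ne\emptyset$. Cut the circuit of $\alpha$ after each of the $2|U|$ arcs moved by $\gamma$. This gives edge-disjoint trails, with two starting and two ending at each vertex of $U$. Both routings follow these trails.

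Replace each trail by an arc to obtain a $4$-regular graph $H$ on $U$. The two routings induce a balanced euler pair on $H$, so $\varphi(H)=2$. There is no loop in $H$, since one of the two routings would send a loop to itself. Shortening the trails to paths gives a $U$-frame.

Conversely, take a $U$-frame, with a balanced euler pair on each component of $H$. Direct the paths like the corresponding arcs of $H$. The unused edges of $G$ have even degree at every vertex, so we can decompose them into directed circuits. Let $\alpha$ and $\beta$ both follow the paths and these circuits, and at the ends of the paths let them follow the two routings of $H$. This pair is $U$-balanced. The arcs fall into classes, each of which is the arc set of one cycle of $\alpha$ and of one cycle of $\beta$.

If there is more than one class, then by connectivity some $I(v)$ contains arcs $a,b$ from different classes. Let $\theta=(a\ b)$. Passing to $(\alpha\theta,\beta\theta)$ merges these two classes. It conjugates $\gamma_v$ by $\theta$, so the pair remains $U$-balanced. Repeating this gives an euler pair.
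\end{proof}

\subsection{Lemmas on poles}

A \emph{pole} is a piece of a graph that is attached to the rest by exactly four \emph{boundary edges}. In an eulerian orientation two of these enter and two leave, and a routing matches the entering edges to the leaving ones.

\begin{lemma}[Odd Pole Lemma]\label{odd}
Suppose exactly four edges leave $X\subseteq V(G)$, and $|X\cap U(G)|$ is odd. Let $G/X$ be obtained by deleting the edges inside $X$ and identifying $X$ to one vertex. Then $\varphi(G/X)\le\varphi(G)$.
\end{lemma}

\begin{proof}
Take a balanced pair on $G$ with $\varphi(G)$ cycles in total. Suppose $i$ cycles of $\alpha$ and $j$ cycles of $\beta$ lie entirely inside $X$. The induced pair on $G/X$ has $\varphi(G)-i-j$ cycles. If its routings differ at the new vertex, it is balanced and we are done.

Otherwise both routings lead the entering arcs $e_1,e_2$ to the leaving arcs $f_1,f_2$, respectively. Reading $f_1,f_2$ as $e_1,e_2$, we obtain two permutations of the arcs with heads in $X$, having $i+2$ and $j+2$ cycles. Their quotient is $\prod_{v\in X}\gamma_v$, which is odd. Hence $i+j\ge1$. Switching one routing at the new vertex makes the induced pair balanced and adds at most one cycle.
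\end{proof}

The \emph{wheel} is the pole with rim $1234$, hub $0$ adjacent to all rim vertices, and one boundary edge at each rim vertex.

\begin{lemma}[Wheel Lemma]\label{wheel}
Let $G$ be a loopless connected $4$-regular graph.
\begin{enumerate}[(a),nosep]
\item Replacing a vertex of $G$ by a wheel does not change $\varphi$.
\item If $G$ is $4$-edge-connected, then replacing every vertex by a wheel gives a simple $4$-connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{odd}, $\varphi$ does not decrease. For the other inequality we extend a balanced pair across the wheel. By symmetry the boundary edges enter at $1,2$ or at $1,3$. Direct the rim as $1\to2\to3\to4\to1$. Direct the spokes at the two entry vertices towards the hub, and the other two away from it. Use the following trails.
\[
\begin{array}{c|c|c}
\text{entry vertices}&\text{one routing}&\text{the other routing}\\\hline
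1,2&1203,\quad 234104&1034,\quad 204123\\
1,3&12304,\quad 34102&10412,\quad 30234
\end{array}
\]
In each row both routings cover all eight edges and differ at every vertex. They give the two different matchings of the boundary edges, so they can replace the two routings of the original vertex.

(b) The new graph is clearly simple. Let $s,t$ lie in different wheels. Take four edge-disjoint paths in $G$ between the corresponding vertices, all directed the same way. At an intermediate wheel, the entry vertices used by these paths can be joined to the exit vertices by disjoint paths on the rim, in some order. A wheel with its boundary edges joined to one new vertex is the octahedron, which is $4$-connected. Thus $s$ and $t$ each have four paths to the boundary edges of their wheels, disjoint apart from $s$ or $t$.

Together these give four internally disjoint $st$-paths. If three vertices disconnected the graph, they would separate two vertices in different wheels, which is impossible.
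\end{proof}

We now consider poles with an even number of vertices, all of degree $4$. Place the boundary edges at the corners NW, NE, SW, SE. They have three matchings: $\ph$ (horizontal), $\pv$ (vertical) and $\px$ (diagonal). The \emph{type} of an orientation of the boundary, with two edges entering and two leaving, is the matching that pairs the two entering edges. The other two matchings are \emph{compatible} with the orientation.

A pole \emph{realizes} a compatible matching $\pi$ if the orientation extends to the pole and admits two routings that differ at every vertex, each of which decomposes the pole into two trails joining the boundary edges according to $\pi$. Reversing all arcs shows that this depends only on $\pi$ and the type. We use the following planar poles.
\begin{itemize}[nosep]
\item For $\pi\in\{\ph,\pv\}$, the \emph{digon} $D_\pi$ has two vertices joined by two parallel edges. Boundary edges matched by $\pi$ are attached to the same vertex.
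\item The \emph{cable} consists of two copies of $D_\pv$ side by side, with the right boundary edges of one joined to the left boundary edges of the other. It is a chain of four vertices, with consecutive vertices joined by two edges.
\item The pole $N$ consists of two copies of $D_\pv$, one above the other, joined in the same way.
\item The \emph{free pole} consists of $D_\ph$ on the left joined to $N$ on the right.
\end{itemize}

\begin{lemma}[Even Pole Lemma]\label{even}\
\begin{enumerate}[(a),nosep]
\item In type $\pv$ the cable realizes both compatible matchings. If a cable has any other type in a balanced pair, then it contains an entire cycle of one of the routings.
\item In every type the free pole realizes both compatible matchings.
\end{enumerate}
\end{lemma}

\begin{proof}
First consider $D_\pi$. In type $\pi$ its two edges are directed the same way. Switching a routing at both vertices preserves the boundary matching, so both compatible matchings are realized. In any other type its edges form a directed $2$-cycle. Let one routing match the two boundary edges at the first vertex with each other, and let the other routing do so at the second vertex. This realizes $\pi$.

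(a) In type $\pv$ both halves of the cable have type $\pv$, which gives the first claim. In any other type all three pairs of parallel edges are directed $2$-cycles. At each of the four vertices exactly one routing \emph{turns back}, meaning that it matches the two left edges with each other. Some routing turns back at least twice, and it has a closed circuit between two successive turns.

(b) Suppose $N$ has type $\pv$. Direct its two middle edges so that the upper digon has type $\pv$. The lower digon then realizes $\pv$, so $N$ realizes both $\ph$ and $\px$.

Suppose $N$ has type $\px$. Direct the middle edges so that both digons have type $\px$. Both realize $\pv$, and so does $N$. If we reverse the middle edges, both digons have type $\pv$. Using $\ph$ in the upper one and $\px$ in the lower one then realizes $\ph$.

Now give the free pole type $\pv$ or $\px$. Direct the two edges between its parts so that both parts have this type. The left part realizes $\ph$, so the free pole realizes the same two matchings as $N$.

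Finally give it type $\ph$. Direct those two edges so that the left part has type $\ph$. Then $N$ has type $\px$ and realizes $\ph$, and the left part supplies both $\pv$ and $\px$.
\end{proof}

A \emph{skeleton} is a loopless $4$-edge-connected $4$-regular graph with some vertices \emph{marked}. The four edges at each marked vertex are divided into two \emph{sides} of two edges each. An eulerian orientation \emph{passes} a marked vertex if both edges on one side enter it. A skeleton is \emph{plane} if it is drawn in the plane with the two edges of each side consecutive.

\begin{lemma}[Skeleton Lemma]\label{skeleton}
Given a skeleton $S$, replace each marked vertex by a cable, with its sides as the left and right boundary edges. Replace each other vertex by a free pole. The resulting graph $G$ is loopless, $4$-regular and $4$-edge-connected, and can be taken planar if $S$ is plane. Moreover:
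\begin{enumerate}[(a),nosep]
\item if some eulerian orientation of $S$ passes every marked vertex, then $\varphi(G)=2$;
\item some eulerian orientation of $S$ passes all but at most $\varphi(G)-2$ marked vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We can obtain $G$ by repeatedly replacing a vertex by a digon. Each step preserves $4$-edge-connectivity. Indeed, a new cut with fewer than four edges would have to consist of the two edges of the digon. Removing the digon vertex from one shore would then give a $2$-edge-cut of the previous graph, since there are no loops. The other initial claims are clear.

For (a), take a directed euler circuit of $S$. At each vertex it gives a compatible matching, which the corresponding pole realizes by Lemma \ref{even}. These realizations combine to a balanced euler pair on $G$.

For (b), take a balanced pair with $\varphi(G)$ cycles. Its orientation induces an eulerian orientation of $S$. Each marked vertex that is not passed accounts for a cycle inside its cable. Each routing also has a cycle that is not confined to a pole.
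\end{proof}

\subsection{Lemmas for specified faces}

Rotation systems up to reversal at each vertex can be controlled by the following two configurations.

\begin{lemma}[Tie Lemma]\label{tie}
Let $e,f$ join distinct vertices $u,v$ of degree at least three, and suppose $f$ immediately follows $e$ in the rotation at $u$. If $e$ immediately follows $f$ at $v$, then $e,f$ bound a face of length two. If $f$ immediately follows $e$ at $v$, then deleting $e$ and $f$ does not change the number of faces.
\end{lemma}

\begin{proof}
The first claim is immediate. In the second case, a face that leaves $u$ along $e$ returns along $f$ and continues with the edge after $f$. The same happens at $v$. These two detours use both sides of $e$ and $f$, and deleting the edges just removes the detours.
\end{proof}

Consider a triangle whose vertices have degree three, and call the third edge at each vertex its \emph{leg}. Fix a direction around the triangle. The rotation at each vertex puts its leg on the left or on the right, and we call this the \emph{position} of the vertex.

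\begin{lemma}[Triangle Lemma]\label{triangle}
If all three vertices have the same position, the triangle bounds a face. Otherwise call the vertex whose position differs from the other two the \emph{odd} vertex. Then the number of faces is unchanged if we delete the three edges of the triangle and identify the two vertices that are not odd.
\end{lemma}

\begin{proof}
The triangle thickens to an annulus, and a side of it that meets no leg is a face. If one side meets two legs, a face arriving on either of them leaves on the other. On the remaining side, a face arriving on the third leg goes around the triangle and leaves on the same leg.
\end{proof}

For the algorithm we express genus as a rank, an idea familiar from overlap matrices \cite{Moh}. Let $B$ be a connected graph and $Z$ its space of circulations over $\mathrm{GF}(3)$. For a half-edge $h$, let $x_h$ be the linear functional on $Z$ giving the flow out of its vertex along $h$. At each vertex these functionals sum to zero. For a vertex $w$ with rotation $(h_1,\dots,h_d)$, define the alternating form
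\begin{equation}\label{form}
\omega_w=\sum_{i<j\le d}x_{h_i}\wedge x_{h_j}=\sum_{i<j<d}x_{h_i}\wedge x_{h_j}.
\end{equation}
The zero sum gives the second equality, and also shows that $\omega_w$ does not depend on which half-edge is listed last. Reversing the rotation negates $\omega_w$.

\begin{lemma}[Rank Lemma]\label{rank}
If the rotation system has genus $g$, then $\Omega=\sum_w\omega_w$ has rank $2g$.
\end{lemma}

\begin{proof}
Contract a nonloop edge whose halves $h,h'$ are listed last at its two ends. This preserves the surface and $Z$. It changes $\Omega$ by $x_h\wedge x_{h'}$, which is zero. So we may assume that $B$ has one vertex.

The directed loops now form a basis of $Z$. By \eqref{form}, the value of $\Omega$ on two loops is $0$ if their ends do not alternate, and is $2$ or $-2$, according to the direction of crossing, if they do. Up to an overall sign, $\Omega$ is therefore twice the algebraic intersection form. The loops generate the first homology of the surface, which has dimension $2g$ and a nondegenerate intersection form.
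\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The characterization and its algorithms}

\begin{proof}[Proof of Theorem \ref{char}]
By Lemma \ref{balance}, $\varphi(G)=2$ if and only if $G$ has a balanced euler pair. Apply Lemma \ref{frame} with $U=U(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algorithms}]
To test for a $U$-frame, list all loopless $4$-regular graphs on $U$, test their components by exhaustive search, and apply Theorem \ref{paths} to the $2|U|$ required paths. This takes time $f(|U|)m^{O(1)}$ and proves (a).

For (b), assume $c\le1$ and put $r=\lceil2/c\rceil$. By (a) we may assume that $n$ is large in terms of $r$. Among any $r$ vertices, two have at least $n/r^2$ common neighbors. Otherwise the union of their neighborhoods would have size more than $rcn-\binom r2n/r^2>n$.

Greedily choose disjoint \emph{couples} of vertices of $U(G)$, each with at least $n/r^2$ common neighbors, until the set $U'$ of remaining vertices of $U(G)$ has fewer than $r$ elements. Form $G^*$ by identifying the two vertices of each couple, keeping all edges. We claim that $\varphi(G)=2$ if and only if $G^*$ has a $U'$-frame. This condition can be tested in polynomial time.

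A balanced euler pair on $G$ is a $U'$-balanced euler pair on $G^*$, since at each identified vertex we combine two odd permutations. So necessity follows from Lemma \ref{frame}.

Conversely, take a $U'$-frame in $G^*$, with graph $H$. It has fewer than $2r$ paths. Viewed in $G$, these use at most $4r$ edges at each vertex, and each path has at most one gap at each couple. For each couple we will find $2r+4$ paths of length two joining its vertices, all edge-disjoint from one another and from the original paths.

Choose these short paths one at a time, never using a middle vertex that has already served as a middle vertex at least $\sqrt n$ times. At most $(r+2)\sqrt n$ vertices are excluded in this way. Throughout, only $O(r+\sqrt n)$ edges at any vertex have been used. Hence one of the $n/r^2$ common neighbors is always available.

Use the short paths to close the gaps, and shorten the resulting trails to paths. At least four short paths remain for each couple. Add to $H$ a component consisting of four parallel edges on each couple. Such a component has a balanced euler pair: direct two edges each way, take a decomposition into two directed $2$-cycles, and switch it at one vertex to get $\alpha$ and at the other to get $\beta$. We now have a $U(G)$-frame in $G$, and Theorem \ref{char} applies.
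\end{proof}

\subsection{Hardness of bi-eulerian embedding}

\begin{proof}[Proof of Theorem \ref{hard}]
The problem is in NP, with a rotation system as the certificate. We reduce from set splitting, and may assume that there is at least one clause and that every variable occurs in a clause. In effect we will orient a network of edges of weights one and two so that flow is conserved. Related prescribed-weight problems appear in \cite{Sax}.

\smallskip\noindent\textbf{Step 1: the underlying network.}
Add two new variables $y,y'$ and, for each original variable $x$, two copies of the clause $xyy'$. Taking $y\ne y'$ shows that satisfiability is unaffected.

Let $\Gamma_0$ have a node for each variable and two adjacent nodes $C^+,C^-$ for each clause $C$. Join both $C^+$ and $C^-$ to the three variables of $C$. At each variable choose a cyclic order in which edges to nodes $C^+$ alternate with edges to nodes $C^-$.

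Each original variable is joined to each of $y,y'$ by four internally disjoint paths of length two. Each clause node has three distinct variables as neighbors. It follows that $\Gamma_0$ stays connected when any one node or any two edges are deleted.

Draw $\Gamma_0$ in the plane with the chosen cyclic orders and polynomially many crossings. We require that no edge crosses itself and that only two edges meet at each crossing. Turn the crossings into nodes to obtain a plane graph $\Gamma$.

The graph $\Gamma$ is $2$-connected. Deleting a node either deletes one node of $\Gamma_0$ or cuts two of its edges, so the remaining nodes of $\Gamma_0$ stay connected. Each remaining crossing is still joined to one of them along an edge on which it lies.

\smallskip\noindent\textbf{Step 2: the skeleton.}
Replace each edge of $\Gamma$ by a \emph{link}. This is a marked vertex with one side going to each end of the edge. When a link is passed, it carries two parallel arcs from one end to the other, and we speak of its direction. Replace the nodes of $\Gamma$ by the following gadgets, attaching the links in their cyclic order.
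\begin{itemize}
\item A \emph{variable} of degree $2k$ becomes a cycle of length $2k$. Each vertex of the cycle receives both edges of one link.
\item A \emph{clause node} becomes a cycle $q_1q_2q_3q_4$. Its four links are attached to $\{q_1,q_2\}$, $\{q_2,q_3\}$, $\{q_3,q_4\}$ and $\{q_4,q_1\}$.
\item A \emph{crossing} becomes two triangles $op_1p_2$ and $oq_1q_2$. The vertex $o$ is marked, with sides $\{op_1,op_2\}$ and $\{oq_1,oq_2\}$. The four links are attached to $\{p_1,p_2\}$, $\{p_2,q_2\}$, $\{q_2,q_1\}$ and $\{q_1,p_1\}$.
\end{itemize}
The result $S$ is loopless, $4$-regular and plane, with the edges of each side consecutive.

We check that $S$ is $4$-edge-connected. A cut that splits no gadget comes from a cut in a subdivision of $\Gamma$, with each edge doubled, so it has at least four edges. Every gadget is $2$-edge-connected. Thus a $2$-edge-cut that splits a gadget has both its edges in that gadget. The rest of $S$ is connected, and so lies in one shore together with all gadget vertices that meet links. The other shore can only be a single vertex $o$, which has degree four. This is a contradiction. Since all cuts are even, $S$ is a skeleton.

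\smallskip\noindent\textbf{Step 3: orientations of the gadgets.}
Suppose that the links at a gadget are passed. We determine when their directions extend to an eulerian orientation of the gadget that passes any marked vertex inside it.

At a variable, each vertex must be a source or a sink within the cycle. So an extension exists exactly when the links alternately enter and leave.

At a clause node, exactly two links must enter. This is also sufficient. If the entering links are opposite, direct the $4$-cycle cyclically. If they are consecutive, direct it as two paths starting at their common vertex and ending at the opposite vertex.

At a crossing, six edges leave the set $\{p_1,p_2\}$, and three must be directed each way. They consist of two edges from one link, the two edges to $o$, and two single edges from the other pair of opposite links. The two doubled connections cannot both enter or both leave. Hence one enters and one leaves, and the same then holds for the single edges. This also applies to $\{q_1,q_2\}$. Therefore, of each two opposite links, one enters and one leaves. Conversely, any such directions extend: direct $p_1p_2$ and $q_1q_2$ along one of the crossing edges of $\Gamma_0$, and the four edges at $o$ along the other.

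\smallskip\noindent\textbf{Step 4: equivalence.}
By Step 3, an eulerian orientation of $S$ passing all marked vertices exists if and only if $\Gamma_0$ has an orientation that alternates at each variable and has indegree two at each clause node.

In an orientation that alternates at the variables, call a variable true if its edges to the nodes $C^+$ are directed away from it. If $j$ variables of $C$ are true, then $j$ edges from variables enter $C^+$ and $3-j$ enter $C^-$. The edge $C^+C^-$ can be directed to give both nodes indegree two exactly when $j\in\{1,2\}$. Thus the required orientation exists if and only if the instance is satisfiable.

Let $G$ be obtained from $S$ by Lemma \ref{skeleton}. Then $\varphi(G)=2$ if and only if the instance is satisfiable. Replace every vertex of $G$ by a wheel, respecting the plane drawing. By Lemma \ref{wheel}, the resulting graph $G_1$ proves (a).

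\smallskip\noindent\textbf{Step 5: larger degrees.}
Form $G_k$ by replacing each vertex of $G$ by $K_{4k+1}$ minus the edges $13$ and $24$, with boundary edges at $1,2,3,4$. For $k=1$ this is the wheel. The graph $G_k$ is simple and $4k$-regular. It is $4$-connected, since it contains $G_1$ and every additional vertex has at least four neighbors in $G_1$.

Lemma \ref{odd} gives $\varphi(G)\le\varphi(G_k)$. Conversely, suppose $\varphi(G)=2$. Replace each vertex of $G$ by a wheel, and then replace the innermost hub by a wheel $k-1$ more times. The resulting $4$-regular graph is a spanning subgraph of $G_k$, and has $\varphi=2$ by Lemma \ref{wheel}(a). It is a $U(G_k)$-frame, so $\varphi(G_k)=2$ by Theorem \ref{char}. This proves (b).

For (c), assume $\varepsilon<1$ and take $k=|V(G)|^{\lceil1/\varepsilon\rceil}$. Then $G_k$ has polynomial size, and $4k\ge\bigl((4k+1)|V(G)|\bigr)^{1-\varepsilon}$.
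\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Start with an instance as in the second part of Theorem \ref{nae}, having $s$ clauses. Use the preceding construction with $\Gamma=\Gamma_0$, without introducing crossings. Then $G_1$ has $O(s)$ vertices, and $\varphi(G_1)=2$ if the instance is satisfiable.

In general, Lemmas \ref{wheel} and \ref{skeleton} give an eulerian orientation of $S$ that passes all but at most $\varphi(G_1)-2$ links. Call an original clause $C$ \emph{spoiled} if the link $C^+C^-$, or any link at one of its variables, is not passed. Each link spoils at most $\Delta$ original clauses.

Assign values as in Step 4 to the variables whose links are all passed, and assign the others arbitrarily. Every unspoiled clause is satisfied. So if every assignment fails at least $\eta s$ clauses, then $\varphi(G_1)\ge\eta s/\Delta$.
\end{proof}

\subsection{Specified faces}

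\begin{proof}[Proof of Theorem \ref{relative}(a)]
By Observation \ref{incidence} we must maximize the genus of a permitted rotation system of $B$. As in \cite{FGM}, we reduce this to matroid parity. Define a list $\cL$ of pairs $L=(p_L,q_L)$ of functionals on $Z$ as follows.

At each vertex of $B$ with unrestricted rotation, fix a last half-edge, and include one pair $(x_h,x_{h'})$ for every two other half-edges $h,h'$ there. At each circuit of length four, with cyclic order $(h_1,h_2,h_3,h_4)$, include the single pair
\[
(x_{h_1}+x_{h_2},\ x_{h_2}+x_{h_3}).
\]
By \eqref{form}, the wedge product of this pair is $\pm\omega_w$, with the sign determined by the direction of the circuit. Thus every permitted rotation system has
\[
\Omega=\sum_{L\in\cL}t_L\,p_L\wedge q_L\qquad\text{with all }t_L\in\{1,-1\}.
\]
On any $2g$-dimensional subspace $Z_0$ of $Z$, with a fixed basis, the standard Pfaffian expansion (see \cite{Lov79}) gives
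\begin{equation}\label{pfaffian}
\operatorname{Pf}(\Omega|_{Z_0})=\sum_{M\subseteq\cL,\ |M|=g}\det(M|_{Z_0})\prod_{L\in M}t_L,
\end{equation}
where $M|_{Z_0}$ is the matrix of the $2g$ functionals in $M$ restricted to $Z_0$. We claim that the maximum genus equals the largest size of a set $M\subseteq\cL$ whose functionals are linearly independent. The result then follows from Theorem \ref{parity}.

If a permitted rotation system has genus $g$, then by Lemma \ref{rank} its form is nondegenerate on some $Z_0$ of dimension $2g$. Some determinant in \eqref{pfaffian} is therefore nonzero, which gives an independent set of $g$ pairs.

Conversely, let $M$ be an independent set of $g$ pairs, and choose $Z_0$ with $\det(M|_{Z_0})\ne0$. At each unrestricted vertex the pairs of $M$ use disjoint sets of half-edges. Choose its rotation so that the two half-edges of each such pair are consecutive. Exchanging these two half-edges changes only the sign $t_L$ of that pair. Reversing a circuit of length four likewise changes only its own sign.

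We can therefore choose the signs $t_L$ for $L\in M$ freely, while keeping all other signs fixed. In these $g$ variables, \eqref{pfaffian} is a multilinear polynomial whose leading coefficient is nonzero. It is nonzero at some point of $\{1,-1\}^M$. The corresponding rotation system has genus at least $g$, by Lemma \ref{rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}(b)]
Membership in NP is clear. Let $J$ be a connected loopless graph with a cyclic order of the edges at each vertex, given up to reversal. Form a graph $G$ with vertex set $E(J)$ by taking, for each vertex of $J$, a cycle through its incident edges in their cyclic order. Then $G$ is $4$-regular, these cycles form a decomposition $\cC$, and the incidence graph is $J$ with every edge subdivided.

By Observation \ref{incidence}, it suffices to show that it is NP-hard to decide whether $J$ has a permitted rotation system with one face, when all degrees in $J$ are three or five. We reduce from $3$-SAT, assuming that every variable occurs.

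\smallskip\noindent\textbf{Step 1: rings.}
A \emph{ring} consists of $k\ge2$ disjoint triangles $z_ih_it_i$, together with the edges $h_it_{i+1}$, where subscripts are taken modulo $k$. For each clause take a ring with one triangle per literal. For each variable take a ring with one triangle per occurrence and one spare triangle. Add a tree $R$ whose leaves are all the vertices $z_i$ and whose other vertices are new and have degree three. This gives a connected cubic graph $J_0$.

We claim that a rotation system of $J_0$ has one face if and only if every triangle has an odd vertex and every ring satisfies the following condition.
\begin{itemize}
\item[$(*)$] The ring contains an odd vertex $h_i$ or an odd vertex $t_j$, but it does not contain both kinds.
\end{itemize}
By Lemma \ref{triangle}, every triangle must have an odd vertex. Suppose this holds and there are $s$ triangles in total. Deleting their edges leaves a forest with $s+1$ components, namely $R$ and the $s$ ring edges. The lemma then makes $s$ identifications. If the result is connected it is a tree and has one face. Otherwise it has at least two faces.

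A triangle with $z_i$ odd joins its two neighboring ring edges. If all triangles of a ring have this form, the ring is not connected to $R$. Otherwise the remaining triangles divide the ring into as many segments as there are such triangles. Each attaches exactly one neighboring segment to $R$: the preceding one if $h_i$ is odd, and the following one if $t_i$ is odd. All segments are attached exactly when these choices agree. This proves the claim.

\smallskip\noindent\textbf{Step 2: ties.}
To \emph{tie} two vertices of $J_0$, join them by two new edges, inserted consecutively in the cyclic order at each end. We may choose the order of insertion so that a face of length two appears exactly when their positions are equal, or exactly when they are opposite. By Lemma \ref{tie}, a tie therefore forces either chosen relation between the positions. When that relation holds, the tie has no effect on the number of faces.

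Consider an occurrence of a variable, with clause triangle $zht$ and variable triangle $z'h't'$. Tie $h$ to have the same position as $z'$. Tie $t$ to have the position opposite to $h'$ if the occurrence is positive, and opposite to $t'$ if it is negative. Let $J$ be the resulting graph. No vertex is tied twice, so all degrees are three or five. The permitted one-face rotation systems of $J$ correspond to the one-face rotation systems of $J_0$ that obey the ties.

\smallskip\noindent\textbf{Step 3: equivalence.}
Suppose there is such a rotation system. Call a variable true if its ring has an odd vertex of the form $t'$. By $(*)$, each clause has a triangle in which $h$ or $t$ is odd, so that $h$ and $t$ have opposite positions.

If the corresponding occurrence is positive, the ties give $z'$ and $h'$ the same position. Then $t'$ is odd and the variable is true. If it is negative, then $h'$ is odd in the same way, and $(*)$ shows that the variable is false. In both cases the clause is satisfied.

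Conversely, take a satisfying assignment. For a true literal, make $h$ odd in the clause triangle. In its variable triangle make $t'$ odd if the occurrence is positive and $h'$ odd if it is negative. For a false literal, make $z$ and $z'$ odd.

In each case, reversing all three positions of the variable triangle if necessary satisfies the first tie, and the second then holds automatically. In each spare triangle make $t'$ odd for a true variable and $h'$ odd for a false one. Every ring now satisfies $(*)$, so $J$ has a permitted rotation system with one face.
\end{proof}

\section{Conclusion}\label{conclusion}

Theorems \ref{hard} and \ref{relative}(b) both draw their hardness from the freedom to choose directions: of the edges in the first case, and of the specified circuits in the second. In particular, the algorithm of \cite{GIM} for $4$-regular digraphs has no analogue for $4$-regular graphs unless $\mathrm P=\mathrm{NP}$. Our theorems concern undirected graphs, and we make no claim about the complexity of the corresponding problems for general digraphs.

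Theorem \ref{hard}(b) also bears on the question, raised at the end of \cite{EEMdense}, of how far a density hypothesis can be weakened. No constant minimum degree, even together with simplicity and $4$-connectivity, makes the existence of an orientable bi-eulerian embedding easy to decide. Corollary \ref{algorithms}(b) shows that any linear minimum degree does.

Our first reduction depends on cables, and hence on $4$-edge-cuts with several vertices in each shore. We do not know whether such cuts are essential. Suppose that $|U(G)|$ is even, and that every edge-cut of an eulerian graph $G$ with at most four edges isolates a single vertex. Must $G$ have an orientable bi-eulerian embedding?

\end{document}
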